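\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelitemi}{--}

\title{Existence of Tutte-maximum graphs of corank 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected simple graph $G$ is \emph{Tutte-maximum} if, for every connected simple graph $H$ with as many vertices and edges as $G$, the difference of Tutte polynomials $T_G-T_H$ is the product of $x+y-xy$ and a polynomial with nonnegative coefficients. Such a graph is uniformly most reliable. It also has the most spanning forests, the most acyclic orientations, and the largest chromatic coefficients in absolute value. Kahl and Luttrell [Discrete Appl.\ Math.\ 339 (2023), 78--88] found a Tutte-maximum graph in every class of corank at most $3$, and conjectured that the uniformly most reliable graphs of corank $4$ are Tutte-maximum too. In this work, we prove their conjecture, even when the competing graphs may have loops and parallel edges. As a consequence, $4$ is the largest corank up to which Tutte-maximum graphs always exist.
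\end{abstract}

\section{Introduction}\label{section:intro}

If $G$ and $H$ are connected graphs on $n$ vertices and $m$ edges, with Tutte polynomials $T_G$ and $T_H$, we write $H\preceq G$ when
\[ T_G(x,y)-T_H(x,y)=(x+y-xy)P(x,y) \]
for some polynomial $P$ with nonnegative coefficients. This relation is due to Kahl~\cite{Kahl}, who showed that it compares $G$ and $H$ with respect to many invariants at once. Let $\mathcal C_{n,m}$ be the class of connected simple graphs on $n$ vertices and $m$ edges; its \emph{corank} is $m-n+1$. Following Kahl and Luttrell~\cite{KL}, a graph $G$ in $\mathcal C_{n,m}$ is \emph{Tutte-maximum} if $H\preceq G$ for every $H$ in $\mathcal C_{n,m}$.

The notion originates in network reliability. A graph in $\mathcal C_{n,m}$ is a \emph{uniformly most reliable graph} (UMRG)~\cite{Boesch} if, whatever the probability with which edges fail independently, no graph in its class is more likely to stay connected. Reliability is determined by the values of the Tutte polynomial on the half-line $x=1$, $y\geq 1$, and every Tutte-maximum graph is a UMRG. The converse fails, already in $\mathcal C_{7,11}$~\cite{KL}.

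Boesch et al.~\cite{BLS} determined the UMRGs of corank at most $3$, and Kahl and Luttrell~\cite{KL} proved that all of them are Tutte-maximum. For corank $4$, Wang~\cite{Wang} gave a list of UMRGs consisting of the $4$-wheel and certain subdivisions of $K_{3,3}$. Thirty years later, Landgren and Steif~\cite{LS} found that this list is wrong when $m\equiv 5\pmod 9$, and they proved a corrected statement. For corank $5$, Romero and Safe~\cite{RS} exhibited infinitely many classes with no UMRG, and Romero~\cite{Romero5} showed that only finitely many classes have one. Thus, corank $4$ is the only one for which it is undecided whether all classes up to that corank contain a Tutte-maximum graph.

Kahl and Luttrell proposed the following answer. They first stated it for Wang's graphs, and amended it in the 2024 version of their article to account for~\cite{LS}.

\begin{conjecture}[Kahl--Luttrell~\cite{KL}]\label{conj:KL}
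For each $n\geq 5$, the UMRG in $\mathcal C_{n,n+3}$ is Tutte-maximum.
\end{conjecture}

Our main result is a proof of Conjecture~\ref{conj:KL}. We describe a graph $G_n$ (Definition~\ref{def:Gn}) and show that $H\preceq G_n$ for every connected graph $H$ on $n$ vertices and $n+3$ edges, simple or not. The proof needs no computer and does not rely on~\cite{Wang} or~\cite{LS}. In particular, restricting to $x=1$ gives a new proof that $G_n$ is a UMRG.

We follow the method of Romero and Safe~\cite{RS}: a graph is regarded as a small cubic graph whose edges carry lengths, the invariant is written as an explicit function of the lengths, and its coefficients are optimized separately by making the lengths as equal as possible. For the Tutte polynomial the lengths occur as exponents, so the number of coefficients to be controlled grows with $n$. Our proof has two steps. First, we show that every graph of corank $4$ lies below one that arises from $K_{3,3}$. Second, we show that, for these graphs, $P$ has the form $P_0(x)+yP_1(x)+y^2P_2(x)$, and we prove that each $P_j$ is nonnegative by a different argument.

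This article is organized as follows. Section~\ref{section:basics} fixes the terminology and Section~\ref{section:background} states the earlier results. Section~\ref{section:preliminary} contains three general lemmas. The two steps above are carried out in Sections~\ref{section:reduction} and~\ref{section:lengths}. The main theorem and its consequences appear in Section~\ref{section:main}.

\section{Basic definitions}\label{section:basics}

Graphs are finite and, unless called simple, may have loops and parallel edges. The number of components of $G$ is $\kappa(G)$ and its \emph{corank} is $c(G)=|E(G)|-|V(G)|+\kappa(G)$. The \emph{Tutte polynomial} of a connected graph $G$ is
\[ T_G=\sum_{A\subseteq E(G)}(x-1)^{\kappa(G-A)-1}(y-1)^{c(G-A)}. \]
The \emph{flow polynomial} $\Phi_G(q)$ is determined by $\sum_{F\subseteq E(G)}\Phi_{G-F}(q)=q^{c(G)}$. It vanishes if $G$ has a bridge. For a cycle, a subdivision of three parallel edges, and a subdivision of $K_4$, it equals $q-1$, $(q-1)(q-2)$, and $(q-1)(q-2)(q-3)$, respectively.

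Throughout, we use the abbreviations
\[ z=x+y-xy,\qquad \xi=1-x,\qquad q=1-z=\xi(1-y),\qquad [k]=1+x+\cdots+x^{k-1}. \]
Thus $[0]=0$ and $x^k=1-\xi[k]$. For polynomials or power series $f$ and $g$, the inequality $f\leq g$ is meant coefficientwise. We write $f\preceq g$ if $g-f=zP$ for some polynomial $P\geq 0$. This relation is transitive, and it is preserved by sums and by multiplication by nonnegative polynomials.

Let $D$ be a connected graph and let $\ell$ assign a nonnegative integer $\ell_e$ to each edge $e$, so that the edges with $\ell_e=0$ form a forest. We denote by $D^\ell$ the graph obtained by contracting those edges and replacing each other edge $e$ by a path with $\ell_e$ edges, called the \emph{chain} of $e$. For $F\subseteq E(D)$, we let $\ell(F)=\sum_{e\in F}\ell_e$. As in~\cite{RS}, a tuple of integers is \emph{fair} if no two entries differ by more than $1$.

We identify the edges of $K_{3,3}$ with the cells of a $3\times 3$ matrix, the vertices being its rows and columns. A $3\times3$ matrix $L=(\ell_e)$ of nonnegative integers is \emph{admissible} if at most one entry is zero. In that case we let $K(L)=K_{3,3}^{\ell}$. This graph has corank $4$, and its number of edges is the sum of the entries of $L$. Following~\cite{Romero5}, $L$ is \emph{vertex-fair} if its entries, its row sums, and its column sums form three fair tuples.

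\begin{definition}\label{def:Gn}
Let $J$ be the $3\times 3$ matrix of ones. For $0\leq r\leq 3$, let $Y_r$ have ones in the first $r$ diagonal cells and zeros elsewhere. Let
\[ Y_4=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
Y_4'=\begin{pmatrix}1&1&0\\0&0&1\\0&0&1\end{pmatrix},\qquad Y_5=J-Y_4', \]
and let $Y_r=J-Y_{9-r}$ for $6\leq r\leq 8$. For $m\geq 8$, write $m=9s+r$ with $0\leq r\leq 8$ and let $L_m=sJ+Y_r$. For $n\geq5$, we define $G_n=K(L_{n+3})$.
\end{definition}

The graph $G_5$ is the $4$-wheel and the other graphs $G_n$ are subdivisions of $K_{3,3}$. Hence, $G_n\in\mathcal C_{n,n+3}$.

\section{Background}\label{section:background}

The results in this section serve only to identify $G_n$ with the graph in Conjecture~\ref{conj:KL} and to derive corollaries.

\begin{theorem}[Kahl~\cite{Kahl}]\label{thm:kahl}
Let $G,H\in\mathcal C_{n,m}$ satisfy $H\preceq G$. Then $G$ is at least as reliable as $H$ for every failure probability. Moreover, $G$ has at least as many spanning forests, acyclic orientations, and totally cyclic orientations as $H$. Each coefficient of the chromatic or flow polynomial of $G$ is at least as large in absolute value as the corresponding one of $H$.
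\end{theorem}

A graph in $\mathcal C_{n,m}$ is \emph{strong} if, for all $i$ and $k$, it maximizes over $\mathcal C_{n,m}$ the number of spanning subgraphs with $i$ edges and at most $k$ components.

\begin{theorem}[Romero~\cite{RomeroStrong}]\label{thm:strong}
Every Tutte-maximum graph is strong.
\end{theorem}

\begin{theorem}[Kahl and Luttrell~\cite{KL}]\label{thm:KL}
Every nonempty class $\mathcal C_{n,m}$ of corank at most $3$ contains a Tutte-maximum graph.
\end{theorem}

\begin{theorem}[Landgren and Steif~\cite{LS}]\label{thm:LS}
For each $n\geq 5$, the class $\mathcal C_{n,n+3}$ contains exactly one UMRG, up to isomorphism.
\end{theorem}

\begin{theorem}[Romero and Safe~\cite{RS}]\label{thm:RS}
If $s\geq1$, then no graph in $\mathcal C_{12s+4,12s+8}$ is a UMRG.
\end{theorem}

\section{Preliminaries}\label{section:preliminary}

In this section, we express $T_{D^\ell}$ in terms of the lengths, describe the effect of making two lengths closer, and dispose of bridges. The first lemma is the two-variable counterpart of the count of edge-cuts by chains in~\cite{RS}. It is a form of the chain polynomial of Read and Whitehead~\cite{RW}.

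\begin{lemma}\label{lemma:chain}
If $D$ has corank $c$, then
\[ (x-1)^c\,T_{D^\ell}=\sum_{F\subseteq E(D)}x^{\ell(F)}\,\Phi_{D-F}(q). \]
\end{lemma}
\begin{proof}
Let $G=D^\ell$ and $A\subseteq E(G)$. We have $\kappa(G-A)-1=c(G-A)+|A|-c$. Also, $c(G-A)=c(D-S)$, where $S$ is the set of edges of $D$ whose chains meet $A$. Hence,
\[ (x-1)^cT_G=\sum_{A}q^{c(G-A)}(x-1)^{|A|}=\sum_{S\subseteq E(D)}q^{c(D-S)}\prod_{e\in S}(x^{\ell_e}-1). \]
Now substitute $q^{c(D-S)}=\sum_{F\supseteq S}\Phi_{D-F}(q)$ and sum over the subsets $S$ of each $F$.
\end{proof}

\begin{lemma}\label{lemma:pair}
Let $a,b,a',b'$ be nonnegative integers with $a+b=a'+b'$ and $|a'-b'|\leq|a-b|$, and let $\delta=[a'][b']-[a][b]$. Then $\delta\geq0$ and
\[ [a']+[b']-[a]-[b]=\xi\delta,\qquad x^a+x^b-x^{a'}-x^{b'}=\xi^2\delta. \]
If $a>b$ and $(a',b')=(a-1,b+1)$, then $\delta=x^b[a-b-1]$.
\end{lemma}
\begin{proof}
The displayed identities follow from $[a]+[b]=[a+b]+\xi[a][b]$. The last assertion follows from $x^a+x^b-x^{a-1}-x^{b+1}=\xi(x^b-x^{a-1})$. Iterating it gives $\delta\geq0$.
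\end{proof}

The next lemma is essentially in~\cite{KL}. We include a proof that covers graphs that are not simple.

\begin{lemma}\label{lemma:bridge}
For every connected graph $H$ that is not a tree, there is a connected bridgeless graph $H'$ with as many vertices and edges such that $H\preceq H'$.
\end{lemma}
\begin{proof}
For a connected graph $G$ and an edge $f$, let $G_f$ arise by subdividing $f$ once. We claim that $xT_G\preceq T_{G_f}$. If $f$ is the only edge, then $T_{G_f}-xT_G$ is $0$ or $z$. Otherwise, any other edge $g$ is a loop, a bridge, or neither, simultaneously in $G$ and $G_f$. Thus, the claim follows by induction, applying the deletion--contraction formula to $g$.

If $H$ has a bridge $e$, let $G=H/e$ and let $f$ be an edge on a cycle of $G$. Then $T_H=xT_G\preceq T_{G_f}$, and $G_f$ has fewer bridges than $H$. Repeating this step proves the lemma.
\end{proof}

\section{Reduction to \texorpdfstring{$K_{3,3}$}{K33}}\label{section:reduction}

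The goal of this section is Proposition~\ref{prop:reduction}, which states that it suffices to compare $G_n$ with the graphs $K(L)$. The work lies in the planar case. In Subsection~\ref{subsection:dual}, we move a planar graph up to an almost symmetric subdivision of the triangular prism. In Subsection~\ref{subsection:twist}, we move that graph up to some $K(L)$.

\subsection{Balancing the dual graph}\label{subsection:dual}

For a graph $M$, connected or not, let
\[ T^*_M=\sum_{A\subseteq E(M)}(y-1)^{\kappa(M-A)-1}(x-1)^{c(M-A)}. \]
If $M$ is the dual of a connected plane graph $G$, then $T^*_M=T_G$. We have $T^*_M=xT^*_{M-f}$ if $f$ is a loop, and $T^*_M=T^*_{M-f}+T^*_{M/f}$ for any other edge $f$. We denote by $w(ij)$ the number of edges joining $i$ and $j$.

The following lemma concerns an operation opposite in spirit to that of Kelmans~\cite{Kelmans}. The idea of deleting and contracting all edges away from the modified vertices is taken from~\cite{Kahl,KL}.

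\begin{lemma}\label{lemma:twin}
Let $u$ and $v$ be two vertices of a connected graph $M$. For each other vertex $j$, let $a_j=w(uj)$ and $b_j=w(vj)$. Let $M'$ arise from $M$ by changing these multiplicities to $a_j'$ and $b_j'$, where $a_j'+b_j'=a_j+b_j$ and
\begin{equation}\label{eq:subsets}
\Big|\sum_{j\in S}(a_j'-b_j')\Big|\leq\Big|\sum_{j\in S}(a_j-b_j)\Big|\qquad\text{for every }S\subseteq V(M)-\{u,v\}.
\end{equation}
Then $T^*_M\preceq T^*_{M'}$ and $M'$ is connected.
\end{lemma}
\begin{proof}
Identifying $u$ with $v$ turns $M$ and $M'$ into the same graph $N$. We prove $T^*_M\preceq T^*_{M'}$ assuming only that $N$ is connected. We use induction on the number of edges not counted by any $a_j$ or $b_j$. Let $f$ be such an edge.

If $f$ is a loop, we delete it. If $f$ joins $u$ and $v$, then $M/f=M'/f$ and induction applies to $M-f$ and $M'-f$. Otherwise, $f$ joins two vertices other than $u$ and $v$. Condition~\eqref{eq:subsets} survives both the deletion and the contraction of $f$, so we are done unless $f$ is a bridge of $N$. In that case, $f$ cuts off from both $M$ and $M'$ a subgraph containing neither $u$ nor $v$. Hence, $T^*_M=yT^*_{M/f}$ and $T^*_{M'}=yT^*_{M'/f}$, and induction applies again.

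Suppose now that there is no such edge. As $N$ is connected, $a_j+b_j\geq1$ for each $j$. Thus, $\alpha_j=y-1+[a_j]+[b_j]$ is nonnegative, and so is the analogous $\alpha_j'$. In a spanning subgraph of $M$, each vertex $j$ is adjacent to at most one of $u$ and $v$, or to both. These options have total weights $\alpha_j$ and $[a_j][b_j]$, respectively. If $t$ vertices take the second option, there is an additional factor $y-1$ when $t=0$, and $(x-1)^{t-1}$ when $t\geq1$. Therefore,
\[ T^*_M=(y-1)\prod_j\alpha_j+\frac1\xi\Big(\prod_j\alpha_j-\prod_j\big(\alpha_j-\xi[a_j][b_j]\big)\Big)
=\frac1\xi\Big(z\prod_j\alpha_j-\prod_j\big(y-1+[a_j+b_j]\big)\Big). \]
By Lemma~\ref{lemma:pair}, $\alpha_j'-\alpha_j=\xi\delta_j$ with $\delta_j\geq0$. Numbering the vertices $j$ arbitrarily, we get
\[ T^*_{M'}-T^*_M=z\sum_j\delta_j\prod_{i<j}\alpha_i'\prod_{i>j}\alpha_i, \]
as desired. Finally, $T^*(1,1)$ counts spanning trees, so $M'$ has at least as many as $M$ and is connected.
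\end{proof}

Given triples $a$, $b$, and $c$, let $\Pi(a,b,c)$ be the following graph. Take the prism with triangles $p_1p_2p_3$ and $p_1'p_2'p_3'$ and, whenever $\{i,j,k\}=\{1,2,3\}$, give $p_ip_j$, $p_i'p_j'$, and $p_kp_k'$ the lengths $a_k$, $b_k$, and $c_k$. Its dual has vertices $u,v,1,2,3$, with
\begin{equation}\label{eq:dual}
w(uv)=0,\qquad w(uk)=a_k,\qquad w(vk)=b_k,\qquad w(ij)=c_k.
\end{equation}
We say that $\Pi(a,b,c)$ is \emph{balanced} if all lengths are positive except possibly $c_3$, and the differences $d_k=a_k-b_k$ satisfy $|d_k|\leq1$ and $|d_1+d_2+d_3|\leq1$.

\begin{lemma}\label{lemma:planar}
Let $H$ be a connected bridgeless planar graph of corank $4$ with $m\geq8$ edges. Then $H\preceq\Pi(a,b,c)$ for some balanced $\Pi(a,b,c)$ with $m$ edges.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the set of connected loopless graphs $M$ with $5$ vertices and $m$ edges that have two nonadjacent vertices and satisfy $T_H\preceq T^*_M$. As $K_5$ is not planar, a dual of $H$ belongs to $\mathcal M$. Choose $M\in\mathcal M$ minimizing lexicographically the pair $\big(\sum w(ij)^2,\sum\deg(i)^2\big)$.

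Call two vertices $u$ and $v$ \emph{even} if the three differences $d_j=w(uj)-w(vj)$ and their sum $\deg(u)-\deg(v)$ all lie in $\{-1,0,1\}$. Suppose $u$ and $v$ are not even. We choose $d_j'\in\{-1,0,1\}$ with the parity of $d_j$, as follows.
\begin{itemize}
\item If exactly two of the $d_j$ are odd, we give the corresponding $d'_j$ opposite signs.
\item If all three are odd, then $d_i+d_j\neq0$ for some $i\neq j$. We set $d_i'=d_j'=1$ and the third value to $-1$.
\end{itemize}
Every partial sum of the $d'_j$ has the parity of the corresponding sum of the $d_j$. It has absolute value at most $1$, except for $d_i'+d_j'$ in the last case. Thus, \eqref{eq:subsets} holds for the graph $M'$ with differences $d'_j$. This graph has a smaller pair than $M$ so, by Lemma~\ref{lemma:twin} and minimality, it has no two nonadjacent vertices. Consequently, $u$ and $v$ are even in each of the following cases:
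\begin{enumerate}[label=(\roman*)]
\item\label{it:a} $w(uv)=0$;
\item\label{it:b} two of the other three vertices are nonadjacent;
\item\label{it:c} $w(uj)+w(vj)\leq1$ for some other vertex $j$.
\end{enumerate}

We claim that no vertex has two nonneighbors. Suppose that the vertices are $u,v,1,2,3$ and that $w(uv)=w(u1)=0$. By~\ref{it:b}, the vertex $1$ is even with $2$ and with $3$. Hence, $w(u2),w(u3)\leq1$ and $\deg(u)\leq2$. By~\ref{it:a}, $\deg(v),\deg(1)\leq3$, and then $\deg(2),\deg(3)\leq4$. As $2m\geq16$, all these bounds are attained. Thus, $w(v2)+w(12)\leq3$, and one of these two terms is at most $1$. By~\ref{it:c}, $u$ and $2$ are even. This is impossible, because their degrees are $2$ and $4$.

By the claim, we can label the vertices so that $w(uv)=0$ and every other pair, except possibly $\{1,2\}$, is adjacent. By~\ref{it:a}, $u$ and $v$ are even. Therefore, \eqref{eq:dual} defines a balanced $\Pi(a,b,c)$ whose Tutte polynomial is $T^*_M$.
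\end{proof}

\subsection{Twisting the prism}\label{subsection:twist}

\begin{lemma}\label{lemma:twist}
If $\Pi(a,b,c)$ is balanced, then $\Pi(a,b,c)\preceq K(L)$ for some admissible matrix $L$ with the same total length.
\end{lemma}
\begin{proof}
If $c_3>0$, we first permute the indices and, if necessary, exchange $a$ and $b$, so that either $d_1=0$ or $(d_1,d_2,d_3)=(1,1,-1)$.

Replace the edges $p_1p_3$ and $p_1'p_3'$ of the prism by $p_1p_3'$ and $p_1'p_3$, with lengths $a_2$ and $b_2$. The result is $K_{3,3}$, with sides $\{p_1,p_3,p_2'\}$ and $\{p_1',p_3',p_2\}$, and the lengths form an admissible matrix $L$. Contracting the chain of $p_3p_3'$ turns $\Pi(a,b,c)$ and $K(L)$ into the same graph. In particular, we are done if $c_3=0$. Otherwise, let $H_0$ and $H_1$ arise from $\Pi(a,b,c)$ and $K(L)$, respectively, by removing the edges and internal vertices of this chain. By deletion--contraction,
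\[ T_{K(L)}-T_{\Pi(a,b,c)}=[c_3]\,(T_{H_1}-T_{H_0}), \]
so it suffices to show that $H_0\preceq H_1$.

The graph $H_1$ is $K_4^\ell$, where the pairs of opposite edges have lengths $(a_1+b_2,a_2+b_1)$, $(a_3,b_3)$, and $(c_1,c_2)$. In $H_0$, the chains of lengths $c_1$ and $c_2$ are in series, so $T_{H_0}$ depends on them only through $c_1+c_2$. Hence, $T_{H_0}=T_{K_4^\ell}$, where now the pairs are $(a_1+a_2,b_1+b_2)$, $(a_3,b_3)$, and $(c_1+c_2,0)$.

The cycles of $K_4$ are the complements of its three pairs of opposite edges and of its four stars. Write $A_k=x^{a_k}$, $B_k=x^{b_k}$, $C_k=x^{c_k}$, and $\varepsilon_k=[a_k]-[b_k]$. In Lemma~\ref{lemma:chain}, the pairs of opposite edges contribute equally for $H_0$ and $H_1$. The single edges and the stars give $T_{H_1}-T_{H_0}=zP$, where
\[ \xi^3P=(2-q)\,\xi^2\big(\varepsilon_1\varepsilon_2+[c_1][c_2]\big)+C_1E_1+C_2F_1-C_1C_2E_0-F_0 \]
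and
\begin{align*}
E_0&=A_1A_2A_3+B_1B_2B_3, & F_0&=A_1A_2B_3+B_1B_2A_3,\\
E_1&=B_1A_2A_3+A_1B_2B_3, & F_1&=B_1A_2B_3+A_1B_2A_3.
\end{align*}
Notice that $2-q=2+\xi(y-1)$.

Suppose first that $d_1=0$. Then $\varepsilon_1=0$, $E_1=E_0$, $F_1=F_0$, and $E_0-F_0=\xi^2A_1\varepsilon_2\varepsilon_3$. The last four terms of $\xi^3P$ add up to $(1-C_2)(C_1E_0-F_0)$. Therefore,
\[ P=[c_2]\Big([c_1]\big(y-1+[a_1+a_2+b_3]+[a_1+b_2+a_3]\big)+x^{a_1+c_1}\varepsilon_2\varepsilon_3\Big). \]
If $d_2d_3\geq0$, then $\varepsilon_2\varepsilon_3\geq0$ and so $P\geq0$. Otherwise, by symmetry, let $d_2=1$ and $d_3=-1$. Then $x^{a_1+c_1}\varepsilon_2\varepsilon_3=-x^{a_1+c_1+b_2+a_3}$, which cancels the leading term of $[c_1][a_1+a_2+b_3]$. Again, $P\geq0$.

Suppose now that $(d_1,d_2,d_3)=(1,1,-1)$ and let $\nu=b_1+b_2+a_3$. Then $E_0=E_1=F_1=x^{\nu+1}+x^{\nu+2}$, $F_0=x^\nu+x^{\nu+3}$, and $\varepsilon_1\varepsilon_2=x^{b_1+b_2}$. The last four terms of $\xi^3P$ add up to $-\xi^2[c_1][c_2]E_0-\xi^2x^\nu(1+x)$. Therefore,
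\[ P=[c_1][c_2]\big(y-1+[\nu+1]+[\nu+2]\big)+x^{b_1+b_2}\big(y-1+[a_3]+[a_3+1]\big)\geq0.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:reduction}
If $H$ is a connected graph of corank $4$ with $m\geq8$ edges, then $H\preceq K(L)$ for some admissible matrix $L$ with sum $m$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:bridge}, we may assume that $H$ is bridgeless. If $H$ is planar, we apply Lemmas~\ref{lemma:planar} and~\ref{lemma:twist}. Otherwise, as $K_5$ has corank $6$, Kuratowski's theorem gives a subdivision of $K_{3,3}$ in $H$. An edge outside it would lie on a cycle and make $c(H)$ at least $5$. Hence, $H$ is itself a subdivision of $K_{3,3}$.
\end{proof}

\section{Optimal chain lengths}\label{section:lengths}

In this section, we fix $m=9s+r\geq8$ and compare $L_m$ with the other admissible matrices with sum $m$. We first split the comparison into three problems in one variable. Two of them are solved in Subsection~\ref{subsection:Q21} and the third in Subsection~\ref{subsection:Q0}.

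A \emph{line} is a row, a column, or one of the $18$ pairs of cells sharing neither a row nor a column. Every two cells lie on exactly one line, and every cell lies on six lines. A \emph{transversal} is a set of three cells meeting every row and column, and a \emph{cross} is the union of a row and a column. For a matrix $L$, let $S_1$, $S_2$, and $S_3$ be the sums of $x^{\ell(F)}$ as $F$ ranges over the single cells, over the lines, and over the transversals and crosses, respectively. We define three power series in $x$:
\[ Q_2=-\frac{S_1}{\xi^2},\qquad Q_1=\frac{S_2-(3+2x)S_1}{\xi^3},\qquad Q_0=-\frac{R}{\xi^4}, \]
where $R=(1+x)(2+x)S_1-(1+x)S_2+S_3$. All three are invariant under transposition and under permutations of the rows or of the columns.

\begin{lemma}\label{lemma:split}
Let $L$ and $L'$ be admissible matrices with sum $m$. If $Q_j(L)\leq Q_j(L')$ for each $j\in\{0,1,2\}$, then $K(L)\preceq K(L')$.
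\end{lemma}
\begin{proof}
Let $F$ be a nonempty proper set of cells such that $K_{3,3}-F$ is bridgeless. Then $F$ is a single cell, a line, or a transversal or cross. Apart from isolated vertices, $K_{3,3}-F$ is respectively a subdivision of $K_4$, a subdivision of three parallel edges, or a cycle. By Lemma~\ref{lemma:chain},
\[ \xi^4T_{K(L)}=x^m+\Phi_{K_{3,3}}(q)-z\big((q-2)(q-3)S_1+(q-2)S_2+S_3\big). \]
Substituting $q-2=-(1+x+\xi y)$ and $q-3=-(2+x+\xi y)$ yields
\[ T_{K(L')}-T_{K(L)}=z\sum_{j=0}^2y^j\big(Q_j(L')-Q_j(L)\big). \]
The sum is a polynomial, because $z$ and $\xi$ are coprime.
\end{proof}

\subsection{Maximization of \texorpdfstring{$Q_2$ and $Q_1$}{Q2 and Q1}}\label{subsection:Q21}

\begin{lemma}\label{lemma:Q2}
If $L$ is admissible with sum $m$, then $Q_2(L)\leq Q_2(L_m)$.
\end{lemma}
\begin{proof}
The series $Q_2$ is symmetric in the nine entries. By Lemma~\ref{lemma:pair}, it does not decrease when two entries are brought closer. Hence, it is greatest when the entries are fair.
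\end{proof}

For $Q_1$, we examine each coefficient separately.

\begin{lemma}\label{lemma:Q1}
If $L$ is admissible with sum $m$, then $Q_1(L)\leq Q_1(L_m)$.
\end{lemma}
\begin{proof}
For an integer $v$, let $b(v)=v(v+1)/2$. Let $t(v)=b(v)$ if $v\geq0$, and $t(v)=0$ otherwise. The function $t$ is nondecreasing and convex, and $t\leq b$. Fix $\tau\geq1$. The coefficient of $x^{\tau-1}$ in $Q_1(L)$ is
\[ f(L)=\sum_{I}t(\tau-\ell(I))-\sum_e\psi(\ell_e),\qquad\text{where }\psi(k)=3t(\tau-k)+2t(\tau-k-1). \]
Here and below, $I$ ranges over the lines and $e$ over the cells. We must show that $f(L)\leq f(L_m)$.

Suppose that some entry $\ell_g$ exceeds $\tau$ and that a smallest entry $\ell_e$ is less than $\tau$, and let $v=\tau-\ell_e$. Lowering $\ell_g$ by $1$ does not change $f$, since all terms involving $g$ vanish before and after. Raising $\ell_e$ by $1$ then changes $f$ by
\[ 5v-2-\sum_{I\ni e}\max\{\tau-\ell(I),0\}. \]
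The line through $e$ and $g$ contributes $0$ to this sum. Each of the other five lines contributes at most $v-1$, because all entries other than $\ell_e$ are positive. So $f$ increases, the matrix remains admissible, and $\sum_e\max\{\ell_e-\tau,0\}$ decreases.

Repeating this step, we may assume that all entries are at least $\tau$ or all are at most $\tau$. The same alternative then holds for $L_m$. In the first case, $f(L)=0=f(L_m)$. So we assume that all entries of $L$ and $L_m$ are at most $\tau$. On this range, $\psi$ agrees with a quadratic polynomial with leading coefficient $5/2$. Moreover, the incidence properties of the lines give, for any integers $u_e$,
\begin{equation}\label{eq:quadratic}
\sum_Iu(I)=6\sum_eu_e\qquad\text{and}\qquad\sum_Iu(I)^2=5\sum_eu_e^2+\Big(\sum_eu_e\Big)^2,
\end{equation}
where $u(I)=\sum_{e\in I}u_e$.

\emph{Case 1: $\tau\geq2s+1$.} By~\eqref{eq:quadratic}, the number $\sum_Ib(\tau-\ell(I))-\sum_e\psi(\ell_e)$ depends only on $m$ and $\tau$. Since $t(v)=b(v)-t(-1-v)$ for every $v$, it suffices to show that $L_m$ minimizes $\sum_It(\ell(I)-\tau-1)$. For $L_m$, the lines with two cells contribute $0$, because their sums are at most $2s+2\leq\tau+1$. By convexity, the contribution of the rows is least when the row sums are fair, and likewise for the columns. As $L_m$ is vertex-fair, we are done.

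\emph{Case 2: $\tau\leq2s$.} Let $u_e=s-\ell_e$. For $k\leq\tau$, the difference $\psi(k)-5b(s-k)$ is an affine function of $k$, and $b(s-k)=0$ for $k\in\{s,s+1\}$. Also, every line of $L_m$ has sum at least $\tau$. Hence,
\[ f(L_m)-f(L)=5\sum_eb(u_e)-\sum_It(\tau-\ell(I)). \]
Since $\sum_eu_e=-r\leq0$, we can raise some negative $u_e$ towards $0$ to obtain integers $\tilde u_e$ such that $\tilde u_e\geq u_e$, $b(\tilde u_e)\leq b(u_e)$, and $\sum_e\tilde u_e=0$. Each line has at least two cells, so $\tau-\ell(I)\leq u(I)\leq\tilde u(I)$. By~\eqref{eq:quadratic},
\[ \sum_It(\tau-\ell(I))\leq\sum_Ib(\tilde u(I))=5\sum_eb(\tilde u_e)\leq5\sum_eb(u_e). \]
Thus, $f(L)\leq f(L_m)$ in this case as well.
\end{proof}

\subsection{Maximization of \texorpdfstring{$Q_0$}{Q0}}\label{subsection:Q0}

For $Q_0$, we use local moves that bring two rows closer, possibly in several columns at once. These moves lead to a vertex-fair matrix, and at most two such matrices remain to be compared.

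\begin{lemma}\label{lemma:step}
Let $L$ be admissible with rows $a$, $b$, and $c$. Let $L'$, with rows $a'$, $b'$, and $c$, arise as follows: in some of the columns $k$ with $a_k\neq b_k$, one unit is moved from the larger of $a_k$ and $b_k$ to the smaller. Suppose that
\begin{equation}\label{eq:pairs}
|a_i'+a_j'-b_i'-b_j'|\leq|a_i+a_j-b_i-b_j|\qquad\text{whenever }i\neq j.
\end{equation}
Then $L'$ is admissible and $Q_0(L)\leq Q_0(L')$.
\end{lemma}
\begin{proof}
The move does not increase the number of zeros, so $L'$ is admissible. In this proof, $\{i,j,k\}=\{1,2,3\}$, and $\sum_k$ denotes a sum over the three choices of $k$. Let
\[ \sigma_k=x^{a_k}+x^{b_k},\qquad\sigma_{ij}=x^{a_i+a_j}+x^{b_i+b_j},\qquad h_k=[a_k]+[b_k],\qquad C_k=x^{c_k}, \]
and let primes denote the same quantities for $L'$. By Lemma~\ref{lemma:pair} and~\eqref{eq:pairs},
\[ \sigma_k-\sigma_k'=\xi^2\delta_k\qquad\text{and}\qquad\sigma_{ij}-\sigma_{ij}'=\xi^2\delta_{ij},\qquad\text{with }\delta_k,\delta_{ij}\geq0. \]
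Furthermore,
\begin{equation}\label{eq:delta}
\delta_k\leq h_k'-1.
\end{equation}
Indeed, if $\delta_k\neq0$, then $a_k'$ and $b_k'$ are positive and $\delta_k\leq[\max\{a_k',b_k'\}]$ by Lemma~\ref{lemma:pair}. If $\delta_k=0$, then \eqref{eq:delta} holds because $a_k'$ and $b_k'$ are not both zero.

We first compute $Q_0(L')-Q_0(L)$. Let $\equiv$ denote equality up to terms depending only on $c$ and on the sums $a_k+b_k$. The rows $a$ and $b$ contribute $\frac12\big(\sum_k\sigma_k\sigma_{ij}-\sigma_1\sigma_2\sigma_3\big)$ to $S_2$. Thus,
\begin{align*}
S_1&\equiv\sum_k\sigma_k,\\
S_2&\equiv\sum_k\Big(\sigma_i\sigma_j-\sigma_{ij}+(C_i+C_j)\sigma_k+\tfrac12\sigma_k\sigma_{ij}\Big)-\tfrac12\sigma_1\sigma_2\sigma_3,\\
S_3&\equiv\sum_k\Big(C_k(\sigma_i\sigma_j-\sigma_{ij})+C_kx^{a_k+b_k}\sigma_{ij}\Big).
\end{align*}
Letting $\beta_k=1+x-C_k$, we obtain
\begin{equation}\label{eq:R}
R\equiv\sum_k\Big((1+x)(2+x-C_i-C_j)\sigma_k-\beta_k\sigma_i\sigma_j+\Gamma_k\sigma_{ij}\Big)+\frac{1+x}2\sigma_1\sigma_2\sigma_3,
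\end{equation}
where $\Gamma_k=(1+x)(1-\sigma_k/2)-C_k(1-x^{a_k+b_k})$. Substituting $x^p=1-\xi[p]$ shows that $\Gamma_k=\xi^2\gamma_k$, with
\[ \gamma_k=[a_k][b_k]-\tfrac12h_k+[c_k][a_k+b_k]. \]

Regard the right-hand side of~\eqref{eq:R} as a polynomial in six variables $\sigma_k$ and $\sigma_{ij}$, of degree one in each. Its partial derivative with respect to $\sigma_k$, at the values given by $L'$, is
\[ (1+x)(2+x-C_i-C_j)-\beta_j\sigma_i'-\beta_i\sigma_j'+\frac{1+x}2\big(\sigma_i'\sigma_j'-\sigma_{ij}'\big). \]
Let $g(p,p')=([p]-1)([p']-1)+x[p][p']$. We have
\[ \xi^2g(p,p')=(1+x)x^{p+p'}-2x(x^p+x^{p'})+x+x^2\quad\text{and}\quad(1-C_j)(1+x-\sigma_i')=\xi^2[c_j](h_i'-1). \]
Hence, the derivative equals $\xi^2\lambda_k$, where
\[ \lambda_k=\tfrac12g(a_i',b_j')+\tfrac12g(a_j',b_i')+[c_j](h_i'-1)+[c_i](h_j'-1). \]
To pass from $R(L)$ to $R(L')$, we change first the variables $\sigma_{ij}$ and then the variables $\sigma_k$. Expanding the second change around the values given by $L'$, we get
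\begin{equation}\label{eq:gain}
Q_0(L')-Q_0(L)=\sum_k\big(\delta_{ij}\gamma_k+\delta_k\lambda_k-\delta_i\delta_j\beta_k\big)+\frac{1+x}2\big(\delta_1\delta_2\sigma_3+\delta_1\delta_3\sigma_2'+\delta_2\delta_3\sigma_1'\big).
\end{equation}
The term of third order has been absorbed by using $\sigma_3'+\xi^2\delta_3=\sigma_3$.

The last summand in~\eqref{eq:gain} is nonnegative. So is each $\gamma_k$. Indeed, if $a_k,b_k\geq1$, then $[a_k][b_k]\geq h_k/2$. Otherwise, $c_k\geq1$ and $h_k=[a_k+b_k]$. It remains to prove that
\begin{equation}\label{eq:lambda}
2\lambda_k\geq\delta_i\beta_j+\delta_j\beta_i,
\end{equation}
since multiplying~\eqref{eq:lambda} by $\delta_k/2$ and summing over $k$ gives $\sum_k\delta_k\lambda_k\geq\sum_k\delta_i\delta_j\beta_k$.

If $c_j\geq1$, then $\beta_j\leq[c_j]$ and, by~\eqref{eq:delta}, $\delta_i\beta_j\leq[c_j](h_i'-1)$. The same holds with $i$ and $j$ exchanged. We consider two cases.
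\begin{itemize}
\item Suppose $c_i,c_j\geq1$. Then it suffices to show that
\[ g(a_i',b_j')+g(a_j',b_i')+(h_i'-1)+(h_j'-1)\geq0. \]
This is clear if the four arguments are positive. Otherwise, exactly one of them is zero. Then one value of $g$ is nonnegative and the other is $1-[p]$, where $p$ is one of the four arguments. The latter is compensated by $h_i'-1$ or $h_j'-1$.
\item Suppose that one of them vanishes, say $c_j=0$. Then $\beta_j=x$ and all other entries of $L'$ are positive. Thus, $g(a_i',b_j')+g(a_j',b_i')\geq x[a_i']+x[b_i']\geq\delta_i\beta_j$, while $2[c_i](h_j'-1)\geq\delta_j\beta_i$.
\end{itemize}
This proves~\eqref{eq:lambda} and the lemma.
\end{proof}

\begin{lemma}\label{lemma:vertexfair}
If $L$ is admissible with sum $m$, then $Q_0(L)\leq Q_0(L')$ for some vertex-fair matrix $L'$ with sum $m$.
\end{lemma}
\begin{proof}
Among the admissible matrices $L'$ with sum $m$ and $Q_0(L)\leq Q_0(L')$, choose one minimizing the sum of the squares of the entries. Subject to this, minimize the sum of the squares of the six row and column sums. Let $d_1,d_2,d_3$ be the entrywise differences between two rows of $L'$, and let $\mu=\max_k|d_k|$.

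Suppose that $\mu\geq2$. We perform the move of Lemma~\ref{lemma:step} in all columns with $|d_k|=\mu$. If both columns $i$ and $j$ change, then $|d_i+d_j|$ goes from $2\mu$ to $2\mu-4$ or stays $0$. If only column $i$ changes, then $d_i+d_j$ is nonzero, has the sign of $d_i$, and moves by $2$ in the opposite direction. Hence, \eqref{eq:pairs} holds. The sum of the squares of the entries decreases, a contradiction.

Thus, $\mu\leq1$. Suppose that $|d_1+d_2+d_3|\geq2$. Up to order and sign, the differences are $(1,1,0)$ or $(1,1,1)$. The move in the first column alone satisfies~\eqref{eq:pairs}. It preserves the multiset of entries and the column sums, and it brings the two row sums closer. This is again a contradiction.

The same argument applies to the columns. So the row sums are fair, the column sums are fair, and two entries in a common row or column differ by at most $1$. If the entries of $L'$ were not fair, we could assume that $\ell_{11}=k+2$ and $\ell_{22}=k$. Then $\ell_{12}=\ell_{21}=k+1$ and $\ell_{13}\geq k+1\geq\ell_{23}$, so the first two row sums would differ by at least $2$. Therefore, $L'$ is vertex-fair.
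\end{proof}

\begin{lemma}\label{lemma:Q0}
If $L$ is admissible with sum $m$, then $Q_0(L)\leq Q_0(L_m)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:vertexfair}, we may assume that $L=sJ+Y$, where $Y$ has $r$ ones, zeros elsewhere, and fair row and column sums. If $r\leq3$, no two ones of $Y$ share a row or a column. If $r\geq6$, the same is true of its zeros. In both cases, $L$ equals $L_m$ up to permutations of rows and columns.

If $r=4$, exactly one row and one column of $Y$ have sum $2$. Up to permutations, $Y$ is $Y_4$ or $Y_4'$, according to whether their common cell holds a one or a zero. Likewise, if $r=5$, then $Y$ is $J-Y_4$ or $J-Y_4'$. In each case, the two candidates have the same $S_1$. They also have the same $S_2$, because they have the same row and column sums up to order, and the same number of two-cell lines with each sum.

Let $Y(F)$ denote the sum of the entries of $Y$ in $F$. The values of $\sum_Fx^{Y(F)}$ are as follows.
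\[
\begin{array}{l|ccc}
 & Y=Y_4 & Y=Y_4' & \text{difference}\\ \hline
F\text{ a transversal} & x^3+x^2+3x+1 & 4x^2+2 & -\xi^3\\
F\text{ a cross} & 3x^3+5x^2+x & x^4+8x^2 & x\xi^3
\end{array}
\]
As transversals have three cells and crosses have five,
\[ S_3(sJ+Y_4)-S_3(sJ+Y_4')=-x^{3s}\xi^3+x^{5s+1}\xi^3=-\xi^4x^{3s}[2s+1]. \]
Replacing $x$ by $1/x$ in the table, we also get
\[ S_3\big((s+1)J-Y_4'\big)-S_3\big((s+1)J-Y_4\big)=-\xi^4x^{3s}[2s+1]. \]
Hence, for both $r=4$ and $r=5$, the series $Q_0(L_m)$ exceeds that of the other candidate by $x^{3s}[2s+1]$.
\end{proof}

\section{Proof of the main result}\label{section:main}

We can now combine the two steps.

\begin{theorem}\label{thm:main}
Let $n\geq5$. Every connected graph $H$ on $n$ vertices and $n+3$ edges, possibly with loops and parallel edges, satisfies $H\preceq G_n$. In particular, $G_n$ is Tutte-maximum and Conjecture~\ref{conj:KL} is true.
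\end{theorem}
\begin{proof}
Let $m=n+3$. By Proposition~\ref{prop:reduction}, $H\preceq K(L)$ for some admissible matrix $L$ with sum $m$. By Lemmas~\ref{lemma:Q2}, \ref{lemma:Q1}, and~\ref{lemma:Q0}, we have $Q_j(L)\leq Q_j(L_m)$ for each $j\in\{0,1,2\}$. Thus, Lemma~\ref{lemma:split} gives $K(L)\preceq K(L_m)=G_n$, and so $H\preceq G_n$.

As $G_n$ is simple, it is Tutte-maximum. By Theorem~\ref{thm:kahl} it is a UMRG, and by Theorem~\ref{thm:LS} it is the only one in $\mathcal C_{n,n+3}$.
\end{proof}

Together with Theorems~\ref{thm:kahl} and~\ref{thm:strong}, this solves several extremal problems in corank $4$.

\begin{corollary}
For each $n\geq5$, the graph $G_n$ is strong. Over $\mathcal C_{n,n+3}$, it maximizes the numbers of spanning forests, acyclic orientations, and totally cyclic orientations, as well as the absolute value of every coefficient of the chromatic and flow polynomials.
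\end{corollary}

It also determines how far the existence of Tutte-maximum graphs extends.

\begin{corollary}
Let $c$ be a nonnegative integer. Every nonempty class $\mathcal C_{n,m}$ of corank at most $c$ contains a Tutte-maximum graph if and only if $c\leq4$.
\end{corollary}
\begin{proof}
The class $\mathcal C_{n,n+3}$ is empty for $n\leq4$, so sufficiency follows from Theorems~\ref{thm:KL} and~\ref{thm:main}. The classes in Theorem~\ref{thm:RS} have corank $5$ and contain no UMRG. Hence, they contain no Tutte-maximum graph.
\end{proof}

\end{document}
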